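\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Monotonicity and Uniqueness of the Nash Rule in Cake-cutting:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Segal-Halevi and Sziklai showed that dividing a cake so as to maximize the product of utilities is Pareto-optimal, envy-free, resource-monotonic and population-monotonic, and amounts to a strong competitive equilibrium. They also showed that no other essentially single-valued welfare-maximizing rule is both proportional and resource-monotonic.

We give a short proof of these statements. Both monotonicity properties, and the uniqueness of the utilities, come from estimating the change in price of one slice in two ways. The characterization comes from one construction, which turns relative values into absolute ones. It uses no concavity argument, and it shows that the assumption of single-valuedness can be dropped.
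\end{abstract}

\section{Introduction}
Suppose that some heirs have agreed on a rule for dividing an estate, and one of them then discovers that it includes another field. If the rule gives him less than before, he has a reason to keep quiet. The axiom of \emph{resource-monotonicity} (RM) excludes this: nobody should lose when there is more to divide. Similarly, \emph{population-monotonicity} (PM) says that nobody should lose when a claimant withdraws.

\citet{SS} brought these axioms to cake-cutting. Their main result concerns the \emph{Nash-optimal rule}, which maximizes the product of the agents' values. It has three parts.
\begin{itemize}
\item[(A)] The rule determines the agents' values uniquely, and it is Pareto-optimal, envy-free, proportional, RM and PM.
\item[(B)] Among the rules that maximize a sum $\sum_i w(\cdot)$ of absolute or of relative values, it is the only one that is essentially single-valued, proportional and RM.
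\item[(C)] It selects exactly the divisions that arise in a strong competitive equilibrium from equal incomes.
\end{itemize}
The present paper proves all three. Apart from elementary calculus, the only tool is the classical fact that the set of attainable value vectors is compact and convex, which the original proof also uses.

We begin (\textbf{Section \ref{sec:mono}}) with part (A). Let the cake grow and some agents leave, and consider the slice that used to belong to the agents who lose by this change. Cutting it according to its old owners bounds the rise in its price from below. Cutting it according to its new owners bounds the rise from above. The two bounds are compatible only if nobody loses.

Next (\textbf{Section \ref{sec:unique}}) we prove part (B). The difficulty lies in the rules based on relative values. We enlarge the cake until every agent values it at exactly $1$, and let many additional agents consume almost all of the enlargement. This reduces the relative rules to the absolute ones, for which a homogeneous cake with two agents suffices. The result is somewhat stronger than (B), since it needs neither single-valuedness nor the downward half of RM.

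Part (C) then takes a few lines (\textbf{Section \ref{sec:ceei}}).

\section{Related Work}
The link between the Nash product and market prices goes back to \citet{EG}. The price measure we use is essentially that of \citet{Weller}, and the strong equilibrium notion was adapted by \citet{SS} from \citet{RP}. \citet{GK} develop a duality theory for markets with a continuum of goods. Our Lemma \ref{lem:price} and Theorem \ref{thm:ceei} follow this standard line, and we prove them for completeness.

\citet{SS} establish monotonicity twice. Their first proof, which covers every concave $w$, repeatedly transfers slices between agents who gain and agents who lose, using a theorem of \citet{SW}. Their second proof takes Radon--Nikodym derivatives of the two price measures, studies who buys the set on which the price density rises, shows that this set is null, and then compares budget sets. This second proof is the closest ancestor of Lemma \ref{lem:compare}, and the idea of comparing the two price systems comes from it. We compare them on a different set, defined directly by the agents' values. Densities and the intermediate statements about demand and prices are then unnecessary, and RM and PM are obtained together.

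Other arguments are known for finitely many divisible goods. \citet{BMSY} prove RM by moving continuously between two endowments and tracking the forest that records who consumes what. \citet{JV} study monotonicity with respect to budgets through ascending-price algorithms. \citet{Conitzer} and \citet{PK} describe the equilibrium as the greatest element of a set of feasible multipliers that is closed under coordinatewise maxima, which also leads to comparative statics.

For the rules based on relative values, the only proof of (B) we know is the original one. It first derives strict concavity of $w$ from single-valuedness, by a lemma on convex subintervals and a special cake. It then uses two further families of cakes, for values above and below $1/2$. We borrow from it the idea of many \emph{complementary agents} who absorb an enlargement, and the use of proportionality to bound what they leave over. The new step is to apply this idea to an arbitrary problem and pass to a limit (Lemma \ref{lem:pad}). Our Lemma \ref{lem:log} is the argument of \citet{SS} for absolute values. For indivisible goods, the Nash rule has been characterized by approximate fairness axioms \citep{Suksompong,CST}. The latter paper also takes a limit of optimal allocations, as the number of goods grows.

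\section{Model}
\subsection{Cake-cutting}
A \emph{problem} consists of a set $N$ of $n$ agents, a cake $C=[0,c]$, and for each agent a nonatomic Borel measure $v_i$ on $[0,\infty)$ that is finite on bounded intervals and has $v_i(C)>0$. Borel subsets of $C$ are called \emph{slices}. The \emph{absolute} value of a slice $Z$ to agent $i$ is $v_i(Z)$, and its \emph{relative} value is $v_i(Z)/v_i(C)$.

A \emph{division} $X=(X_i)_{i\in N}$ is a partition of $C$ into slices. Its \emph{value vector} $x$ is given by $x_i=v_i(X_i)$; likewise $y$ is the value vector of $Y$. The division $X$ is:
\begin{itemize}
\item \emph{Pareto-optimal} (PO) if no division has a value vector $y\geq x$ with $y\neq x$;
\item \emph{envy-free} (EF) if $x_i\geq v_i(X_j)$ for all $i,j$;
\item \emph{proportional} (PROP) if $x_i\geq v_i(C)/n$ for all $i$.
\end{itemize}
A \emph{rule} selects a nonempty set of divisions in each problem. It has one of these properties if every selected division does. It is \emph{essentially single-valued} (ESV) if in each problem all selected divisions have the same value vector.

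We use one external result.
\begin{theorem}[\citealp{DWW}; \citealp{DS}, Theorem 1]\label{thm:DS}
For finite nonatomic measures $v_1,\dots,v_n$ on $C$, the set of matrices $(v_i(X_j))_{i,j}$, where $X$ ranges over all divisions, is compact and convex.
\end{theorem}
In particular, the set $U$ of value vectors is compact and convex. It contains the positive vector $(v_i(C)/n)_{i\in N}$, the average of the $n$ vectors in which one agent gets everything.

\subsection{Monotonicity}
Consider two problems $(N,C)$ and $(N',C')$ with the same measures, where $N'\subseteq N$ and $C\subseteq C'$. Say that a division $Y$ of the second \emph{improves on} a division $X$ of the first if $y_i\geq x_i$ for all $i\in N'$.

\begin{definition}
A rule is \emph{upwards RM} if, whenever $N'=N$, every selected $X$ is improved on by some selected $Y$. It is \emph{RM} if, in addition, every selected $Y$ improves on some selected $X$. It is \emph{PM} if these two conditions hold whenever $C'=C$.
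\end{definition}

\section{Welfare-Maximizing Rules}
Let $w:[0,\infty)\to\mathbb{R}\cup\{-\infty\}$ be continuous, strictly increasing, and differentiable on $(0,\infty)$. The same $w$ is used for every number of agents. The \emph{absolute-$w$-maximizer} selects all divisions that maximize $\sum_i w(x_i)$. The \emph{relative-$w$-maximizer} selects all divisions that maximize $\sum_i w(x_i/v_i(C))$. For $w=\ln$, both are the \emph{Nash-optimal rule}, which maximizes $\prod_i x_i$.

These maxima are attained because $U$ is compact, and they are finite because $U$ contains a positive vector. Hence all these rules are well-defined and PO, and a Nash-optimal division has $x_i>0$ for all $i$.

\subsection{Monotonicity of the Nash-optimal rule}\label{sec:mono}
In this subsection we prove part (A).
\begin{theorem}\label{thm:nash}
The Nash-optimal rule is ESV, PO, EF, PROP, RM and PM.
\end{theorem}

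We need two lemmas. The first attaches prices to a Nash-optimal division.
\begin{lemma}\label{lem:price}
Let $X$ be Nash-optimal, and define its \emph{price measure} by
$P(Z)=\sum_{j\in N} v_j(Z\cap X_j)/x_j$.
Then for every agent $i$ we have $P(X_i)=1$, and for every slice $Z$,
\begin{equation}\label{eq:price}
P(Z)\geq \frac{v_i(Z)}{x_i},\qquad\text{with equality if } Z\subseteq X_i.
\end{equation}
\end{lemma}
\begin{proof}
The equalities hold by definition. For the inequality, by additivity we may assume that $Z\subseteq X_j$ for some $j\neq i$. Passing $Z$ from $j$ to $i$ changes the value vector, and by convexity of $U$ every fraction $t\in[0,1]$ of this change is attainable. So
\[
\big(x_i+t\,v_i(Z)\big)\big(x_j-t\,v_j(Z)\big)\leq x_ix_j .
\]
Differentiating at $t=0$ gives $v_i(Z)/x_i\leq v_j(Z)/x_j=P(Z)$.
\end{proof}

The second lemma handles changes in the cake and in the population together.
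\begin{lemma}\label{lem:compare}
Let $N'\subseteq N$ and $C\subseteq C'$. If $X$ is Nash-optimal for $(N,C)$ and $Y$ is Nash-optimal for $(N',C')$, then $y_i\geq x_i$ for all $i\in N'$.
\end{lemma}
\begin{proof}
Let $P$ and $Q$ be the price measures of $X$ and $Y$. Let $L=\{i\in N': y_i<x_i\}$ and $S=\bigcup_{i\in L}X_i$. We claim that
\begin{equation}\label{eq:key}
\sum_{i\in L}\frac{x_i-y_i}{y_i}\;\leq\; Q(S)-P(S)\;\leq\;\sum_{i\in L}\frac{x_i-y_i}{x_i}.
\end{equation}
Each term on the left exceeds the corresponding term on the right, so this forces $L=\emptyset$.

For the first inequality, cut $S$ into the pieces $X_i$ with $i\in L$. By Lemma \ref{lem:price}, $Q(X_i)\geq x_i/y_i$ and $P(X_i)=1$.

For the second, cut $S$ into the pieces $H_j=S\cap Y_j$ with $j\in N'$. By \eqref{eq:price}, $Q(H_j)=v_j(H_j)/y_j$ and $P(H_j)\geq v_j(H_j)/x_j$, so
\[
Q(H_j)-P(H_j)\leq \frac{x_j-y_j}{x_j}\,Q(H_j).
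\]
Since $0\leq Q(H_j)\leq 1$, this is at most $(x_j-y_j)/x_j$ for $j\in L$, and at most $0$ for $j\notin L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nash}]
Lemma \ref{lem:compare} gives RM and PM, in the strong form in which \emph{every} selected $Y$ improves on \emph{every} selected $X$. Applied to two Nash-optimal divisions of the same problem, it gives ESV. Taking $Z=X_j$ in \eqref{eq:price} gives EF. Taking $Z=C$, whose price is $n$, gives PROP. PO was noted above.
\end{proof}

\subsection{Uniqueness of the Nash-optimal rule}\label{sec:unique}
The following theorem, together with Theorem \ref{thm:nash}, implies part (B).
\begin{theorem}\label{thm:unique}
(a) A proportional absolute-$w$-maximizer is the Nash-optimal rule.

(b) A proportional and upwards RM relative-$w$-maximizer is the Nash-optimal rule.
\end{theorem}

The logarithm comes from a homogeneous cake.
\begin{lemma}\label{lem:log}
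Let $0<T\leq\infty$. Suppose that the absolute-$w$-maximizer selects at least one proportional division in every two-agent problem in which both agents value the cake at most $T$. Then there are constants $\alpha>0$ and $\beta$ such that $w(s)=\alpha\ln s+\beta$ whenever $0\leq s\leq T/2$.
\end{lemma}
\begin{proof}
Take positive reals $a,b\leq T/2$. Let Alice and Bob value the cake $[0,2]$ with constant densities $a$ and $b$. A proportional division gives each of them length exactly $1$, so $t=0$ maximizes
\[
w\big(a(1+t)\big)+w\big(b(1-t)\big),\qquad -1<t<1 .
\]
Hence $aw'(a)=bw'(b)$. Thus $sw'(s)$ is a constant $\alpha$ for $0<s\leq T/2$, and $\alpha>0$ because $w$ is strictly increasing. Integration gives the formula, and continuity extends it to $s=0$.
\end{proof}

The next lemma reduces relative values to absolute values.
\begin{lemma}\label{lem:pad}
Suppose that the relative-$w$-maximizer is proportional and upwards RM. If $v_i(C)\leq 1$ for all $i\in N$, then every division it selects is also selected by the absolute-$w$-maximizer.
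\end{lemma}
\begin{proof}
Let $X$ be selected by the relative-$w$-maximizer. Values outside $C$ do not affect either rule, so we may redefine them. Append to $C$ two intervals $D$ and $E$ of length $1$, and add $k$ complementary agents. The values are as follows, with constant densities on $D$ and on $E$; the sign $\blacktriangledown$ marks the enlargement.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\multicolumn{3}{c}{} & \multicolumn{1}{c}{$\blacktriangledown$}\\
\hline
 & $C$ & $D$ & $E$\\
\hline
agent $i\in N$ & $v_i(C)$ & $0$ & $1-v_i(C)$\\
\hline
each complementary agent & $0$ & $1/2$ & $1/2$\\
\hline
\end{tabular}
\end{center}
On the cake $C\cup D$ the two groups want disjoint parts, so their welfare sums are maximized separately. Therefore $X$, together with an optimal division of $D$ among the complementary agents, is selected. By upwards RM, some division $Y^k$ selected for $C\cup D\cup E$ has
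\[
y^k_i:=v_i(Y^k_i)\geq x_i\qquad\text{for all } i\in N.
\]

Everyone values this larger cake at $1$, so $Y^k$ maximizes the \emph{absolute} welfare. Let $Z$ be any division of $C$ among $N$. If we alter $Y^k$ by dividing $C$ according to $Z$, the complementary agents keep their positive values, and each $i\in N$ gets at least $v_i(Z_i)$. Hence
\begin{equation}\label{eq:pad}
\sum_{i\in N}w(y^k_i)\;\geq\;\sum_{i\in N}w\big(v_i(Z_i)\big).
\end{equation}

It remains to show that $y^k\to x$ as $k\to\infty$, for then \eqref{eq:pad} shows that $X$ maximizes the absolute welfare on $C$. By proportionality, each complementary agent holds length at least $2/(n+k)$ of $D\cup E$. This leaves length at most $2n/(n+k)$ for the others, so
\[
x_i\;\leq\; y^k_i\;\leq\; v_i(Y^k_i\cap C)+\frac{2n}{n+k}\qquad\text{for all } i\in N.
\]
The slices $Y_i^k\cap C$ extend to a division of $C$ among $N$, and the set $U$ of the original problem is compact. So every limit point $y$ of the bounded sequence $(y^k)$ satisfies $x\leq y\leq u$ for some $u\in U$. Since $X$ is PO, $y=x$.
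\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Part (a) is Lemma \ref{lem:log} with $T=\infty$.

For part (b), Lemma \ref{lem:pad} shows that the hypothesis of Lemma \ref{lem:log} holds with $T=1$. So $w=\alpha\ln+\beta$ on $[0,1/2]$. Given any problem, rescale the measures so that $v_i(C)=1/2$ for all $i$. This affects neither the relative-$w$-maximizer nor the Nash-optimal rule, and on the rescaled problem the absolute-$w$-maximizer is the Nash-optimal rule. By Lemma \ref{lem:pad} again, every division selected by the relative-$w$-maximizer is Nash-optimal. All Nash-optimal divisions have the same value vector (Theorem \ref{thm:nash}), so it selects all of them.
\end{proof}

\section{Competitive Equilibrium from Equal Incomes}\label{sec:ceei}
We turn to part (C). Call a slice \emph{positive} if some agent values it above $0$.
\begin{definition}
A division $X$ and a measure $P$ on $C$ form a \emph{strong competitive equilibrium from equal incomes} (SCEEI) if:
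\begin{itemize}
\item[(i)] the slices with $P(Z)>0$ are exactly the positive slices;
\item[(ii)] $v_i(Z_i)/P(Z_i)\geq v_i(Z)/P(Z)$ for all $i$ and all positive slices $Z_i\subseteq X_i$ and $Z\subseteq C$;
\item[(iii)] $P(X_i)=1$ for all $i$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:ceei}
A division $X$ is Nash-optimal if and only if $(X,P)$ is a SCEEI for some $P$.
\end{theorem}
\begin{proof}
Let $X$ be Nash-optimal, with price measure $P$. A positive slice has a positive price by \eqref{eq:price}, and any other slice has price $0$ by the definition of $P$. This is (i). Conditions (ii) and (iii) are contained in Lemma \ref{lem:price}, since $v_i(Z_i)/P(Z_i)=x_i\geq v_i(Z)/P(Z)$.

Conversely, let $(X,P)$ be a SCEEI. By (i) and (iii), $X_i$ is positive, so (ii) with $Z_i=X_i$ gives $v_i(Z)\leq x_iP(Z)$ for positive $Z$. For other slices this inequality is trivial. Taking $Z=C$ shows that $x_i>0$. For every division $Y$, the inequality of arithmetic and geometric means now yields
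\[
\Big(\prod_{i\in N}\frac{y_i}{x_i}\Big)^{1/n}\leq\frac1n\sum_{i\in N}\frac{y_i}{x_i}\leq\frac1n\sum_{i\in N}P(Y_i)=\frac{P(C)}{n}=1. \qedhere
\]
\end{proof}
In particular, a SCEEI always exists, and the rule that selects the SCEEI divisions has all the properties in Theorem \ref{thm:nash}.

\section{Conclusion and Future Work}
We proved the main result of \citet{SS} from four short lemmas, without their auxiliary results on general concave welfare functions. Table \ref{tab:summary} matches the statements with those in the arXiv version of their paper.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|l|l|l|}
\hline
Part & Original statement & Here & Proved from\\
\hline
(A) & Corollary 4.11, Theorem 5.18 & Theorem \ref{thm:nash} & Lemmas \ref{lem:price}, \ref{lem:compare}\\
(B) & Theorem 4.12, Corollary 4.15 & Theorem \ref{thm:unique} & Lemmas \ref{lem:log}, \ref{lem:pad} and part (A)\\
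(C) & Theorem 5.17 & Theorem \ref{thm:ceei} & Lemma \ref{lem:price}\\
\hline
\end{tabular}
\caption{The three parts of the main result.}\label{tab:summary}
\end{table}

Two questions are left open by our argument.
\begin{itemize}
\item Like the original proof, Lemma \ref{lem:pad} uses arbitrarily many agents. It does not answer the question of \citet{SS} about which rules are PROP and RM when the population is bounded.
\item The same lemma relies on the welfare being a sum over the agents. Does the characterization extend to welfare functions of the relative values that are not additive?
\end{itemize}

\begin{thebibliography}{99}\small

\bibitem[Bogomolnaia et~al.(2016)]{BMSY}
Bogomolnaia, A., Moulin, H., Sandomirskiy, F., Yanovskaya, E., 2016. Dividing goods or bads under additive utilities. arXiv:1608.01540.

\bibitem[Celine et~al.(2026)]{CST}
Celine, K.F., Suksompong, W., Teh, N., 2026. Characterizing maximum Nash welfare: Envy-freeness and proportionality. arXiv:2610.36712.

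\bibitem[Conitzer et~al.(2022)]{Conitzer}
Conitzer, V., Kroer, C., Panigrahi, D., Schrijvers, O., Stier-Moses, N.E., Sodomka, E., Wilkens, C.A., 2022. Pacing equilibrium in first price auction markets. Management Science 68, 8515--8535.

\bibitem[Dubins and Spanier(1961)]{DS}
Dubins, L.E., Spanier, E.H., 1961. How to cut a cake fairly. American Mathematical Monthly 68, 1--17.

\bibitem[Dvoretzky et~al.(1951)]{DWW}
Dvoretzky, A., Wald, A., Wolfowitz, J., 1951. Relations among certain ranges of vector measures. Pacific Journal of Mathematics 1, 59--74.

\bibitem[Eisenberg and Gale(1959)]{EG}
Eisenberg, E., Gale, D., 1959. Consensus of subjective probabilities: The pari-mutuel method. Annals of Mathematical Statistics 30, 165--168.

\bibitem[Gao and Kroer(2020)]{GK}
Gao, Y., Kroer, C., 2020. Infinite-dimensional Fisher markets and tractable fair division. arXiv:2010.03025.

\bibitem[Jain and Vazirani(2010)]{JV}
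Jain, K., Vazirani, V.V., 2010. Eisenberg--Gale markets: Algorithms and game-theoretic properties. Games and Economic Behavior 70, 84--106.

\bibitem[Peysakhovich and Kroer(2019)]{PK}
Peysakhovich, A., Kroer, C., 2019. Fair division without disparate impact. arXiv:1906.02775.

\bibitem[Reijnierse and Potters(1998)]{RP}
Reijnierse, J.H., Potters, J.A.M., 1998. On finding an envy-free Pareto-optimal division. Mathematical Programming 83, 291--311.

\bibitem[Segal-Halevi and Sziklai(2019)]{SS}
Segal-Halevi, E., Sziklai, B., 2019. Monotonicity and competitive equilibrium in cake-cutting. Economic Theory 68, 363--401. arXiv:1510.05229.

\bibitem[Stromquist and Woodall(1985)]{SW}
Stromquist, W., Woodall, D.R., 1985. Sets on which several measures agree. Journal of Mathematical Analysis and Applications 108, 241--248.

\bibitem[Suksompong(2022)]{Suksompong}
Suksompong, W., 2022. A characterization of maximum Nash welfare for indivisible goods. arXiv:2212.04203.

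\bibitem[Weller(1985)]{Weller}
Weller, D., 1985. Fair division of a measurable space. Journal of Mathematical Economics 14, 5--17.

\end{thebibliography}
\end{document}
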